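\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Sc}{\mathcal S}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\ci}{\operatorname{ci}}
\newcommand{\ex}{\operatorname{e}}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\succeq}{\succcurlyeq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{remark}
\newtheorem*{question}{Question}

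\begin{document}

\title{Composition in Maximal Hardy Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that ZFC, if consistent, does not prove that some maximal Hardy field is closed under composition. Under the Open Coloring Axiom no maximal Hardy field is closed under composition or under compositional inversion, and none is even isomorphic to an ordered field whose positive infinite elements form an ordered group. The same holds for maximal smooth and maximal analytic Hardy fields. In ZFC alone we show that a maximal Hardy field closed under composition must contain a germ that is not analytic.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent
Hardy~\cite{Ha} proposed his logarithmico-exponential functions as a scale for the orders of growth met in analysis. These functions can be added, multiplied, differentiated and composed, but not always inverted: the compositional inverse of $(\log x)(\log\log x)$ is not even asymptotic to one of them~\cite{DMM,vdH}. The obvious remedy is to enlarge the scale. A \emph{Hardy field} is a field of germs at $+\infty$ of real-valued functions that is closed under differentiation, and by Zorn every Hardy field lies in a \emph{maximal} one. Restricting to smooth or to analytic germs gives the \emph{maximal smooth} and the \emph{maximal analytic} Hardy fields.

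As ordered differential fields these objects are now well understood, through the work of Aschenbrenner, van den Dries and van der Hoeven. They are elementarily equivalent to the field $\T$ of transseries~\cite{ADHmax}. Under the Continuum Hypothesis (CH) they are isomorphic to the field of surreal numbers of countable length~\cite{AvdD,ADHgaps}. The three kinds have the same intersection, as Boshernitzan had conjectured~\cite{ADHrel}.

None of this involves composition. Let $H^{>\R}$ be the set of germs in a Hardy field $H$ that tend to $+\infty$. Call $H$ \emph{closed under composition} if $f\circ g\in H$ for all $f\in H$ and $g\in H^{>\R}$, and \emph{closed under inversion} if $H$ contains the compositional inverse $g^{\inv}$ of each $g\in H^{>\R}$. The Hardy field of an o-minimal expansion of the real field has both properties~\cite{Miller}, and the intersection of all maximal Hardy fields has the first~\cite{Bo81}. On the formal side, the positive infinite transseries form an ordered group under composition. The program in~\cite{ADHicm} of matching germs with series and numbers thus leads to a basic question: \emph{is some maximal Hardy field closed under composition?} We know of no published example or obstruction.

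We show that no example can be constructed in ZFC. Below, OCA is Todorcevic's Open Coloring Axiom. It follows from the Proper Forcing Axiom, and ZFC+OCA is consistent if ZFC is~\cite{To}.

\begin{theoremA}
Assume \textup{OCA}, and let $M$ be a maximal, maximal smooth, or maximal analytic Hardy field. Then $M$ is closed neither under composition nor under inversion. In fact, for all sufficiently large $g\in M$ we have $M\circ g\not\subseteq M$, and $g^{\inv}$ is not asymptotic to any germ in $M$.
\end{theoremA}

\noindent
So the defect of Hardy's scale persists, under OCA, in every Hardy field that is maximal. The proof also shows that under OCA each o-minimal expansion of the real field, however large its language, admits a single function that eventually exceeds all definable functions (Corollary~\ref{cor:omin}).

One might hope to equip $M$ with some other operation that behaves like composition, for example by transport from a field of series. This too is impossible. We write $\cf$ for cofinality and $\ci$ for coinitiality.

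\begin{theoremB}
Assume \textup{OCA}, and let $M$ be as in Theorem~\textup{A}. Then
$$\ci(M^{>\R})\ =\ \aleph_1\ <\ \cf(M).$$
Hence no group operation makes the ordered set $M^{>\R}$ an ordered group.
\end{theoremB}

\noindent
The obstruction behind Theorem~A really does depend on the axioms of set theory. Recall that CH implies $\fb=\aleph_1$, where $\fb$ is the bounding number.

\begin{theoremC}
The following statement holds if $\fb=\aleph_1$ and fails under \textup{OCA}: there is a maximal Hardy field $M$ such that no single continuous germ lies above all $g\in M^{>\R}$ with $g^{\inv}\in M$.
\end{theoremC}

\noindent
Our last result needs no additional axiom. Let $\exp_n$ be the $n$th iterate of $\exp$.

\begin{theoremD}
Every maximal or maximal smooth Hardy field that is closed under composition or under inversion contains the germ of $\sum_{n\geq 0} 1/\exp_n(x)$. This germ is not analytic.
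\end{theoremD}

\noindent
We do not decide whether CH yields a maximal Hardy field closed under composition. What we prove is that the existence of such a field is either refutable in ZFC or independent of it.

\subsection*{From du Bois-Reymond and Hausdorff to Todorcevic}
Du Bois-Reymond~\cite{dBR} imagined a boundary between convergence and divergence. Hadamard~\cite{Had} showed that countably many comparison series can never close in on it, and Hausdorff~\cite{Hau} began the study of uncountable gaps in the ordering of sequences by eventual dominance. Work of Kunen and Todorcevic shows that under forcing axioms very few kinds of gaps exist; see~\cite{Sch,To}. Restrictions on gaps are also at the heart of Woodin's proof that Kaplansky's automatic continuity conjecture is consistent~\cite{DW}.

The set theory that we use is theirs. Our contribution is to locate a forbidden gap in Hardy fields. A maximal Hardy field contains germs that escape any given bound, so if it is closed under inversion it also contains extremely slow germs. Their derivatives close in on du Bois-Reymond's boundary from both sides, along sequences that are too long for OCA. Theorem~B requires more, since there the gap must be filled by a germ all of whose derivatives are under control. Other set-theoretic problems about Hardy fields are raised in~\cite[Section~8]{AvdD}.

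\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects what we need about Hardy fields and about gaps. Theorems~A, B, C and~D are then proved in Sections~\ref{sec:boundary}, \ref{sec:ci}, \ref{sec:adjoin} and~\ref{sec:nonanalytic}, respectively. We work in ZFC, and mention any further axiom where it is used.

\subsection*{Notations and conventions}
Terminology from asymptotic differential algebra is as in~\cite{ADH}. The letters $i$, $j$, $k$, $n$, $N$ denote natural numbers unless stated otherwise, and $\rho$, $\sigma$ denote ordinals. We write $x$ for the germ of the identity, $\partial$ for $d/dx$, and $f^\dagger$ for $f'/f$. By $\log_n$ we mean the $n$th iterate of $\log$.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Germs}
Let $\Cc$ be the ring of germs at $+\infty$ of continuous real-valued functions, with its subrings $\Cc^{<\infty}=\bigcap_n\Cc^n\supseteq\Cc^\infty\supseteq\Cc^\omega$. Inequalities between germs are understood to hold eventually. We write $f\preceq g$ for $f=O(g)$ and $f\prec g$ for $f=o(g)$. Also $f\asymp g$ means $f\preceq g\preceq f$, and $f\sim g$ means $f-g\prec g$.

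The germs of strictly increasing continuous functions tending to $+\infty$ form a group $\Cc^\uparrow$ under composition, in which inversion reverses $\leq$. Each germ in $\Cc$ lies below one in $\Cc^\uparrow$, and each germ tending to $+\infty$ lies above one in $\Cc^\uparrow$. A subset of $\Cc$ is \emph{bounded} if it has an upper bound in $\Cc$. A subset of $\Cc^\uparrow$ is \emph{bounded below} if it has a lower bound in $\Cc^\uparrow$; equivalently, the set of inverses of its elements is bounded. The least size of an unbounded subset of $\Cc$ is the bounding number $\fb\geq\aleph_1$, and the least size of a cofinal subset is the dominating number $\fd$; see~\cite{Blass} and~\cite[Section~2]{AvdD}.

\subsection*{Hardy fields}
A Hardy field $H$ is a differential subfield of $\Cc^{<\infty}$. We have $H^{>\R}\subseteq\Cc^\uparrow$. A germ is \emph{hardian} if it lies in some Hardy field, and \emph{$H$-hardian} if it lies in a Hardy field extension of $H$. A germ $y\in\Cc^{<\infty}$ is $H$-hardian iff for each $P\in H\{Y\}$ the germ $P(y)$ is zero or eventually nowhere zero. For $f,g\in H$ with $0\neq g\not\asymp 1$, l'H\^opital's rule gives
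\begin{equation}\label{eq:hop}
f\preceq g\ \Rightarrow\ f'\preceq g',\qquad f\prec g\ \Rightarrow\ f'\prec g'.
\end{equation}
In particular,
\begin{equation}\label{eq:convdiv}
m'/m^2\ \prec\ \tilde m'\qquad\text{for all }m,\tilde m\in H^{>\R}.
\end{equation}

An element $a\in H$ is \emph{active} if $a\succeq f^\dagger$ for some nonzero $f\not\asymp 1$ in $H$. For example, $m'$ is active for $m\in H^{>\R}$. If $a$ is active, then the derivation $\partial_a:=a^{-1}\partial$ satisfies $\partial_a u\prec 1$ for all $u\preceq 1$ in $H$. Applying this to $|u|^{1-c}$ in the real closure of $H$ gives
\begin{equation}\label{eq:small}
\partial_a u\ \prec\ |u|^c\qquad\text{for $0\neq u\prec 1$ in $H$ and rational $c$ with $0<c<1$.}
\end{equation}
If $x\in H$, then $1$ is active, and every active element is $\succ x^{-2}$.

For $g\in H^{>\R}$ and $f\in H$ we have $(f\circ g^{\inv})'=(f'/g')\circ g^{\inv}$. Hence $H\circ g^{\inv}$ is a Hardy field, and it is smooth or analytic if $H$ is.

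\subsection*{Maximal Hardy fields}
Let $r$ be one of ${<}\infty$, $\infty$, $\omega$. A Hardy field is \emph{$\Cc^r$-maximal} if it is maximal among the Hardy fields contained in $\Cc^r$. This covers the three kinds in Theorem~A. A Hardy field is \emph{$H$-closed} if it is a Liouville closed, $\omega$-free, newtonian $H$-field. This is a first-order property, and such a field contains $x$ and the logarithms of its positive elements if it contains $\R$ or is an elementary subfield of a maximal Hardy field taken to contain them. Below, all $H$-closed Hardy fields are assumed to contain $x$ and to be closed under $\log$.

\begin{fact}\label{fact:max}
Let $M$ be a $\Cc^r$-maximal Hardy field.
\begin{enumerate}
\item[\textup{(i)}] $M\supseteq\R$ and $M$ is $H$-closed \textup{(\cite{ADHmax};} see \textup{\cite[Section~1]{ADHrel})}.
\item[\textup{(ii)}] $M$ is unbounded \textup{\cite[Section~5]{ADHomega}}.
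\item[\textup{(iii)}] For countable sets $A<B$ in $M$ there is $y\in M$ with $A<y<B$ \textup{\cite{AvdD,ADHgaps}}.
\end{enumerate}
Moreover, every germ in $\Cc$ lies below a hardian germ \textup{(\cite{Bo86}, \cite[Theorem~5.1]{ADHgaps})}.
\end{fact}

\subsection*{Pseudolimits}
\emph{In this subsection $H$ is an $H$-closed Hardy field.} A pseudocauchy sequence (pc-sequence) in $H$ is \emph{divergent} if it has no pseudolimit in $H$.

\begin{fact}\label{fact:pc}
Let $(g_\rho)$ be a divergent pc-sequence in $H$.
\begin{enumerate}
\item[\textup{(i)}] If $y$ is a pseudolimit of $(g_\rho)$ in a Hardy field extension of $H$, then each nonzero element of $H\langle y\rangle$ is $\sim$ to an element of $H$.
\item[\textup{(ii)}] For each nonzero $P\in H\{Y\}$ there are $g\in H$, $\fv\in H^\times$ and an active $a\in H$ with the following properties. We have $g_\rho-g\preceq\fv$ for all large $\rho$, and when $P(g+\fv Z)$ is written as a polynomial in $Z,\partial_aZ,\partial_a^2Z,\dots$, its constant term $P(g)$ is nonzero and $\succ$ all other coefficients.
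\end{enumerate}
\end{fact}

\noindent
Indeed, $H$ has no proper immediate differentially algebraic $H$-field extension \cite[14.0.2]{ADH}. By \cite[11.4.8]{ADH} no nonzero $P$ therefore vanishes at a pseudolimit of $(g_\rho)$ in the sense of \cite[11.4]{ADH}. Now (i) is \cite[11.4.7]{ADH}, and (ii) says that $P(g+\fv Z)$ has Newton degree~$0$. The next lemma is a version of a device used in~\cite{ADHgaps,ADHmax}.

\begin{lemma}\label{lem:crit}
Let $(g_\rho)$ be a divergent pc-sequence in $H$ and $y\in\Cc^{<\infty}$. Suppose that for each active $a\in H$, and each $\fv\in H^\times$ with $g_{\rho+1}-g_\rho\preceq\fv$ for all large $\rho$, we have for all large $\rho$:
$$\partial_a^k\big((y-g_\rho)/\fv\big)\ \preceq\ 1\qquad\text{for all }k.$$
Then $y$ is $H$-hardian and $y\notin H$.
\end{lemma}

\begin{proof}
Given $P\neq0$, take $g$, $\fv$, $a$ as in Fact~\ref{fact:pc}(ii). Then $y=g+\fv w$ with $w=(g_\rho-g)/\fv+(y-g_\rho)/\fv$. Taking $\rho$ large shows that $\partial_a^kw\preceq1$ for all $k$. Hence $P(y)\sim P(g)\neq0$.
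\end{proof}

\noindent
For $m\in H^{>\R}$ put $\lambda_m:=-(m')^\dagger$. A \emph{log-sequence} in $H$ is a coinitial sequence $(m_\rho)_{\rho<\kappa}$ in $H^{>\R}$, where $\kappa=\ci(H^{>\R})$, such that $m_0\prec x$ and $m_\sigma\preceq\log m_\rho$ for $\rho<\sigma$. For $\rho<\sigma$ we have $m_\rho\preceq m_\rho'/m_\sigma'\prec m_\rho^2$ by \eqref{eq:hop} and~\eqref{eq:convdiv}, and so
\begin{equation}\label{eq:lambda}
\lambda_{m_\sigma}-\lambda_{m_\rho}\ =\ (m_\rho'/m_\sigma')^\dagger\ \asymp\ m_\rho^\dagger.
\end{equation}
Thus $(\lambda_{m_\rho})$ is a pc-sequence. It is divergent, because $\omega$-free fields are $\lambda$-free \cite[11.6, 11.7.3]{ADH}.

\subsection*{Gaps}
For $a,b\in\R^\N$ let $a<^*b$ mean that $a(n)<b(n)$ for all large $n$, and define $\leq^*$ likewise. Let $\kappa$ be a regular uncountable cardinal. A \emph{$(\kappa,\kappa)$-gap} is a family $(a_\rho,b_\rho)_{\rho<\kappa}$ of pairs of real sequences such that
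$$a_\rho\ <^*\ a_\sigma\ <^*\ b_\sigma\ <^*\ b_\rho\qquad(\rho<\sigma<\kappa)$$
and no $c\in\R^\N$ satisfies $a_\rho\leq^*c\leq^*b_\rho$ for all $\rho$.

The axiom OCA says the following. Let $X$ be a separable metrizable space and $R\subseteq X^2$ an open symmetric irreflexive relation. Then either $X$ has an uncountable subset any two distinct points of which are related, or $X$ is a countable union of sets containing no related points. The next result is due to Todorcevic~\cite[Chapter~8]{To}. We recall the proof of its second part, since that part is usually stated for integer sequences.

\begin{fact}\label{fact:oca}
Assume \textup{OCA}. Then $\fb=\aleph_2$, and there is no $(\kappa,\kappa)$-gap for regular $\kappa>\aleph_1$.
\end{fact}

\begin{proof}[Proof of the second part]
Suppose $(a_\rho,b_\rho)_{\rho<\kappa}$ is such a gap. Changing finitely many terms of each sequence, we arrange $a_\rho(n)<b_\rho(n)$ for all $n$. Let $X$ be the set of these pairs, as a subspace of $\R^\N\times\R^\N$. Relate the pairs with indices $\rho$ and $\sigma$ if for some $n$ the intervals $[a_\rho(n),b_\rho(n)]$ and $[a_\sigma(n),b_\sigma(n)]$ are disjoint. This relation is open.

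Suppose $\aleph_1$ many indices are pairwise related, and take $\tau<\kappa$ above them all. For each of these indices $\rho$, replacing finitely many terms of $a_\tau$ by rationals gives a sequence lying between $a_\rho$ and $b_\rho$ at every $n$. Only countably many sequences arise in this way. So two indices share one, and those two are not related, a contradiction.

By OCA there is therefore a cofinal set $I\subseteq\kappa$ without related indices. Then $c(n):=\sup_{\rho\in I}a_\rho(n)$ lies in $[a_\rho(n),b_\rho(n)]$ for all $\rho\in I$ and all $n$. This contradicts that we started with a gap.
\end{proof}

\section{The Boundary between Convergence and Divergence}\label{sec:boundary}

\noindent
For $m\in H^{>\R}$ the integral of $m'$ diverges and the integral of $m'/m^2$ converges. The following proposition records what happens when $H$ has no room left between these two families.

\begin{prop}\label{prop:gap}
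Let $H$ be a Hardy field such that $H^{>\R}$ is not bounded below, and let $\kappa:=\ci(H^{>\R})$. Then $\kappa\geq\fb$, and there is a $(\kappa,\kappa)$-gap.
\end{prop}

\begin{proof}
A coinitial subset of $H^{>\R}$ is not bounded below, so $\kappa\geq\fb$. As $\kappa$ is regular and uncountable, there is a coinitial sequence $(m_\rho)_{\rho<\kappa}$ in $H^{>\R}$ with $m_\sigma\prec m_\rho$ for $\rho<\sigma$. Represent each $m_\rho$ by a positive increasing function on $[0,\infty)$, and set
$$a_\rho(n):=\frac1{m_\rho(n)}-\frac1{m_\rho(n+1)},\qquad b_\rho(n):=m_\rho(n+1)-m_\rho(n).$$
For $\rho<\sigma$ we have $1/m_\rho\prec1/m_\sigma\prec m_\sigma\prec m_\rho$, so \eqref{eq:hop} gives
$$m_\rho'/m_\rho^2\ \prec\ m_\sigma'/m_\sigma^2\ \prec\ m_\sigma'\ \prec\ m_\rho'.$$
Integrating these positive germs over $[n,n+1]$ yields $a_\rho<^*a_\sigma<^*b_\sigma<^*b_\rho$.

Suppose $a_\rho\leq^*c\leq^*b_\rho$ for all $\rho$. We may assume $c(n)>0$ for all $n$. Put
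$$u(n):=\tfrac12\sum_{k<n}c(k)\ \text{ if }\sum_kc(k)=\infty,\qquad u(n):=\Big(\sum_{k\geq n}c(k)\Big)^{-1}\ \text{ otherwise.}$$
Then $u$ is strictly increasing and tends to $\infty$. In the first case, summing $c\leq^*b_\rho$ shows that $2u(n)-m_\rho(n)$ is bounded above. In the second case, summing $a_\rho\leq^*c$ gives $1/m_\rho(n)\leq1/u(n)$ for large $n$. In both cases $u(n)\leq m_\rho(n)$ for large $n$.

Let $\ell$ be the piecewise linear function with $\ell(n+1)=u(n)$ for all $n$. For large $n$ and $t\in[n,n+1]$ we have $\ell(t)\leq u(n)\leq m_\rho(t)$. So $\ell\in\Cc^\uparrow$ is a lower bound of $H^{>\R}$, a contradiction.
\end{proof}

\noindent
Together with Fact~\ref{fact:oca} this gives:

\begin{cor}\label{cor:below}
Assume \textup{OCA}. Then for every Hardy field $H$ the set $H^{>\R}$ is bounded below. Hence $\{g\in H^{>\R}:g^{\inv}\in H\}$ is bounded.
\end{cor}

\noindent
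Maximality turns closure under composition into closure under inversion:

\begin{lemma}\label{lem:inv}
Let $M$ be $\Cc^r$-maximal and $g\in M^{>\R}$. If $M\circ g\subseteq M$, then $g^{\inv}\in M$.
\end{lemma}

\begin{proof}
The Hardy field $M\circ g^{\inv}\subseteq\Cc^r$ contains $M$, so it equals $M$. It contains $x\circ g^{\inv}=g^{\inv}$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{A}]
Corollary~\ref{cor:below} gives a lower bound $\ell\in\Cc^\uparrow$ of $M^{>\R}$. As $M$ is unbounded, there is $g_0\in M^{>\R}$ with $g_0\not\leq\ell^{\inv}$. Let $g\in M$ and $g\geq g_0$. Suppose $g^{\inv}\asymp f$ with $f\in M$. Then $|f|^{1/2}\in M^{>\R}$ and $g^{\inv}\geq|f|^{1/2}\geq\ell$. Hence $g_0\leq g\leq\ell^{\inv}$, a contradiction. In particular $g^{\inv}\notin M$, so $M\circ g\not\subseteq M$ by Lemma~\ref{lem:inv}.
\end{proof}

\noindent
The argument applies as well to Hardy fields that are not maximal.

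\begin{cor}\label{cor:omin}
Assume \textup{OCA}. Then every Hardy field closed under inversion is bounded. In particular, for each o-minimal expansion of the real field there is a continuous function that eventually exceeds every definable function $\R\to\R$.
\end{cor}

\begin{proof}
The first claim is contained in Corollary~\ref{cor:below}. The germs of the definable functions form a Hardy field closed under inversion~\cite{Miller}.
\end{proof}

\noindent
Let $\operatorname{E}(H)$ be the intersection of the maximal Hardy fields containing $H$. Let $\operatorname{D}(H)$ be the intersection of the Hardy fields containing $H$ that have no proper differentially algebraic Hardy field extension. For bounded $H$ we have $\operatorname{D}(H)=\operatorname{E}(H)$. If in addition $H$ is smooth (analytic), then this field is also the intersection of the maximal smooth (analytic) Hardy fields containing $H$ \cite[Corollary~6.7 and the remarks before it]{ADHrel}. By Corollary~\ref{cor:omin}, under OCA these identities hold for every Hardy field closed under inversion.

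\section{The Coinitiality of a Maximal Hardy Field}\label{sec:ci}

\noindent
\emph{In this section $M$ is a $\Cc^r$-maximal Hardy field and $\kappa:=\ci(M^{>\R})$.} By Fact~\ref{fact:max}(iii), $\kappa$ is uncountable. We show that the gap of Proposition~\ref{prop:gap} has a counterpart even if $M^{>\R}$ is bounded below:

\begin{theorem}\label{thm:gap}
There is a $(\kappa,\kappa)$-gap.
\end{theorem}

\noindent
Theorem~B follows. Indeed, under OCA we get $\kappa=\aleph_1$ from Fact~\ref{fact:oca}, while $\cf(M)\geq\fb=\aleph_2$ because $M$ is unbounded. In an ordered group, inversion reverses the ordering, so cofinality and coinitiality agree.

\emph{For the rest of this section we assume that there is no $(\kappa,\kappa)$-gap.} We shall construct a pseudolimit of $(\lambda_{m_\rho})$ that is $M$-hardian, gaining control of one more derivative at each step.

\subsection*{Good weights}
Fix a log-sequence $(m_\rho)_{\rho<\kappa}$ in $M$. Let $m$, $\tilde m$ range over the elements of $M^{>\R}$ that are $\prec x$, and put $\delta_m:=(m')^{-1}\partial$. We write $f=O(m^\infty)$ if $f\preceq m^N$ for some $N$. Set
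$$\Sc\ :=\ \{f\in\Cc:\ f\preceq m\text{ for all }m\}.$$
Since $\log m$ and $\log_2m$ are again admissible values of $m$, the set $\Sc$ is a ring closed under $\exp$, and it contains each $f$ such that $f=O(m^\infty)$ for all $m$.

A \emph{weight} is a smooth function $\phi\colon[0,\infty)\to\R^{>0}$. Given a weight $\phi$ we put
$$\delta:=\phi^{-1}\partial,\qquad u_m:=\log(m'/\phi),\qquad\text{so}\quad\delta m=\ex^{u_m},\quad\delta=\ex^{u_m}\delta_m.$$
Call $\phi$ \emph{$k$-good} if $\delta^ju_m=O(m^\infty)$ for all $j<k$ and all $m$. Every weight is $0$-good.

\begin{lemma}\label{lem:good}
Let $\phi$ be a $k$-good weight.
\begin{enumerate}
\item[\textup{(i)}] If $k\geq1$, then $1\leq\delta m\leq m^2$ for all $m$.
\item[\textup{(ii)}] If $\tilde m\prec m$, then $\delta^k(u_m-u_{\tilde m})=O(m^\infty)$.
\item[\textup{(iii)}] Let $\eta$ be a smooth function on $[0,\infty)$ such that
\begin{equation}\label{eq:eta}
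\delta^j\eta\in\Sc\ \text{ for }j<k,\qquad\delta^j(u_m-\eta)=O(m^\infty)\ \text{ for $j\leq k$ and all $m$.}
\end{equation}
Then $\phi\ex^\eta$ is $(k+1)$-good.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\tilde m=\log_2m$ we have $u_m-u_{\tilde m}=\log(m\log m)$ and $u_{\tilde m}=O(\tilde m^\infty)$. Hence $u_m\sim\log m$.

(ii) The germ $v:=u_m-u_{\tilde m}=\log(m'/\tilde m')$ lies in $M$, and $0<v<2\log m$ by \eqref{eq:hop} and~\eqref{eq:convdiv}. This settles the case $k=0$. It also gives $\delta_m^jv\prec1$ for $j\geq1$. For $k\geq1$ the operator $\delta^k$ is a linear combination of $\delta_m,\dots,\delta_m^k$ whose coefficients are polynomials in $\ex^{u_m},\delta u_m,\dots,\delta^{k-1}u_m$. These coefficients are $O(m^\infty)$.

(iii) The new weight replaces $u_m$ by $u_m-\eta$ and $\delta$ by $\ex^{-\eta}\delta$. For $1\leq j\leq k$ the operator $(\ex^{-\eta}\delta)^j$ is a linear combination of $\delta,\dots,\delta^j$ whose coefficients are polynomials in $\ex^{-\eta},\delta\eta,\dots,\delta^{j-1}\eta$. These coefficients lie in $\Sc$.
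\end{proof}

\noindent
The next lemma is the only place where the absence of gaps is used.

\begin{lemma}\label{lem:step}
If $\phi$ is $k$-good, then some smooth function $\eta$ on $[0,\infty)$ satisfies~\eqref{eq:eta}.
\end{lemma}

\begin{proof}
Put $f_\rho:=\delta^k\log m_\rho'$, so $\delta^ku_{m_\rho}=f_\rho-\delta^k\log\phi$. Since $x^{-2}\prec m_\rho'\prec1$, all derivatives of $\log m_\rho'$ of positive order are $\prec1$. Now $f_\rho'$ is a linear combination of $k+1$ such derivatives, with coefficients that do not depend on $\rho$. So there is a continuous function $\Lambda$ on $[0,\infty)$ with $|f_\rho'|\leq\Lambda$ eventually, for each $\rho$. Choose $0=x_0<x_1<\cdots$ tending to $\infty$ such that $x_{n+1}-x_n\leq1$ and $\int_{x_n}^{x_{n+1}}\Lambda\leq1$ for all $n$. Then for each $\rho$, both $f_\rho$ and $m_\rho$ vary by at most $1$ on $[x_n,x_{n+1}]$ once $n$ is large.

For large $n$ put
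$$a_\rho(n):=f_\rho(x_n)-\ex^{m_\rho(x_n)},\qquad b_\rho(n):=f_\rho(x_n)+\ex^{m_\rho(x_n)}.$$
For $\rho<\sigma$ we have $f_\rho-f_\sigma=O(m_\rho^\infty)$ by Lemma~\ref{lem:good}(ii), and $\ex^{m_\sigma}\preceq m_\rho^N$ for some $N$. Hence $a_\rho<^*a_\sigma<^*b_\sigma<^*b_\rho$. As this is not a gap, some $c$ satisfies $a_\rho\leq^*c\leq^*b_\rho$ for all $\rho$. Take a smooth function $q_0$ on $[0,\infty)$ whose values on $[x_n,x_{n+1}]$ lie between $c(n)$ and $c(n+1)$. Then $q_0-f_\rho\preceq\ex^{m_\rho}$ for all $\rho$.

Put $q:=q_0-\delta^k\log\phi$. Given $m$, choose $\rho$ with $m_\rho\prec\log m$. Then
$$\delta^ku_m-q\ =\ \delta^k(u_m-u_{m_\rho})+(f_\rho-q_0)\ =\ O(m^\infty).$$
Let $\eta$ be a smooth solution of $\delta^k\eta=q$ on $[0,\infty)$. If $k=0$ we are done. If $k\geq1$, then $\phi\leq m'$ by Lemma~\ref{lem:good}(i), so $\delta f\preceq m^N$ implies $f\preceq m^{N+1}$. Hence $\delta^j(u_m-\eta)=O(m^\infty)$ for all $j\leq k$. For $j<k$ this gives $\delta^j\eta=O(m^\infty)$ for all $m$, that is, $\delta^j\eta\in\Sc$.
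\end{proof}

\subsection*{Passing to the limit}
To combine infinitely many of these corrections we must make them small.

\begin{lemma}\label{lem:smallstep}
Let $\phi$ be $k$-good with $k\geq2$, and let $\varepsilon>0$. Then $\eta$ in Lemma~\ref{lem:step} can be chosen so that $|\delta^j\eta|\leq\varepsilon$ on all of $[0,\infty)$ for $j\leq k-2$.
\end{lemma}

\begin{proof}
Let $\eta$ satisfy \eqref{eq:eta} and put $p:=k-1$. It suffices to find a smooth $\tilde\eta$ such that $\delta^j\tilde\eta\in\Sc$ for all $j$ and $|\delta^j(\eta-\tilde\eta)|\leq\varepsilon$ for $j<p$. For then $\eta-\tilde\eta$ also satisfies~\eqref{eq:eta}.

We use the variable $t=\int_0^x\phi$, which ranges over an interval $[0,T)$ with $T\leq\infty$. Thus $\delta=d/dt$. If $T<\infty$, then $T-t\geq1/m$ eventually by Lemma~\ref{lem:good}(i), so $1/(T-t)\in\Sc$. Taking a running maximum, we obtain a continuous nondecreasing function $w\geq1$ on $[0,T)$ with $w\in\Sc$ and $w\geq|\delta^p\eta|$, such that $w\to\infty$ at $T$ if $T<\infty$.

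Fix a real $\varepsilon'\in(0,1)$. Put $t_0:=0$ and $t_{n+1}:=t_n+s_n$, where $s_n>0$ is determined by $s_n\,w(t_n+s_n)=\varepsilon'$. Then $s_n<1$ and $t_n\to T$. Let $Q_n$ be the Taylor polynomial of $\eta$ at $t_n$ of degree $\leq p-1$. Let $\chi\colon[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. Define
$$\tilde\eta(t)\ :=\ Q_n(t)+\chi\Big(\frac{t-t_n}{s_n}\Big)\big(Q_{n+1}(t)-Q_n(t)\big)\qquad(t_n\leq t\leq t_{n+1}).$$
Then $\tilde\eta$ is smooth. On $[t_n,t_{n+1}]$ and for $j\leq p$, Taylor's formula bounds the $j$th derivatives of $\eta-Q_n$ and $\eta-Q_{n+1}$ by $w(t_{n+1})s_n^{p-j}=\varepsilon's_n^{p-j-1}$. So there are constants $C_j$, depending only on $j$, $p$ and $\chi$, such that on this interval
$$|\delta^j(\eta-\tilde\eta)|\leq C_j\varepsilon'\quad(j<p),\qquad|\delta^j\tilde\eta|\leq C_j\varepsilon's_n^{p-j-1}\quad(j\geq p).$$
We choose $\varepsilon'$ so that $C_j\varepsilon'\leq\varepsilon$ for $j<p$.

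It remains to show that $1/s_n=O\big(m(t_n)\big)$ as $n\to\infty$, for each $m$. There is nothing to prove for those $n$ with $1/s_n\leq2m(t_n)$. For the other large $n$, integrating $\delta m\leq m^2$ gives
$$\frac1{m(t_n)}-\frac1{m(t_{n+1})}\ \leq\ s_n\ <\ \frac1{2m(t_n)}.$$
Thus $m(t_{n+1})\leq2m(t_n)$, and $1/s_n=w(t_{n+1})/\varepsilon'=O\big(m(t_{n+1})\big)=O\big(m(t_n)\big)$.
\end{proof}

\begin{prop}\label{prop:weight}
Some weight is $k$-good for all $k$.
\end{prop}

\begin{proof}
Lemmas~\ref{lem:good} and~\ref{lem:step} give a $2$-good weight $\phi_2$. We recursively construct $k$-good weights $\phi_k$, with derivations $\delta_{(k)}:=\phi_k^{-1}\partial$, such that $\phi_{k+1}=\phi_k\ex^{\eta_k}$ and
\begin{equation}\label{eq:ML}
|\delta_{(i)}^j\eta_k|\ \leq\ 2^{-k}\ \text{ on }[0,\infty)\qquad(2\leq i\leq k,\ j\leq i-2).
\end{equation}
Suppose $\phi_2,\dots,\phi_k$ are given, and let $2\leq i\leq k$. Then $\delta_{(i)}=\ex^\theta\delta_{(k)}$ with $\theta=\eta_i+\dots+\eta_{k-1}$, and $\delta_{(i)}^j\theta$ is a bounded function for $j\leq i-2$. So for these $j$ the operator $\delta_{(i)}^j$ is a linear combination of $\delta_{(k)}^0,\dots,\delta_{(k)}^j$ with bounded coefficients. Lemma~\ref{lem:smallstep} with a small enough $\varepsilon$ therefore provides $\eta_k$.

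By \eqref{eq:ML}, the series $\theta_i:=\sum_{k\geq i}\eta_k$ converges uniformly together with its $\delta_{(i)}$-derivatives of order $\leq i-2$, and these are bounded. The function $\phi:=\phi_i\ex^{\theta_i}$ does not depend on $i$, so it is smooth. Lemma~\ref{lem:good}(iii), applied to $\phi_i$, $\theta_i$ and $k=i-2$, shows that $\phi$ is $(i-1)$-good for each $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Take $\phi$ as in Proposition~\ref{prop:weight} and put $\lambda:=-\phi^\dagger\in\Cc^\infty$. Then $\lambda-\lambda_m=u_m'$. As $\delta_m=\ex^{-u_m}\delta$ with $\ex^{-u_m}\leq1$, we obtain
\begin{equation}\label{eq:lam}
\delta_m^j\big((\lambda-\lambda_m)/m'\big)\ =\ O(m^\infty)\qquad\text{for all $j$ and $m$.}
\end{equation}
By Whitney approximation \cite[Section~1]{AvdD} there is an analytic germ $\tilde\lambda$ with $(\lambda-\tilde\lambda)^{(j)}\preceq\ex^{-x}$ for all $j$. The germ $1/m'$ and its derivatives are $\prec x^2$, so \eqref{eq:lam} also holds for $\tilde\lambda$. Hence we may assume that $\lambda$ is analytic.

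We verify the hypothesis of Lemma~\ref{lem:crit} for $\lambda$ and the divergent pc-sequence $(\lambda_{m_\rho})$. Let $a$ and $\fv$ be as in that lemma. By \eqref{eq:lambda} there is $\rho$ with $m_\rho^\dagger\preceq\fv$ and $m_\rho^\dagger\preceq a$. Let $m=m_\sigma$ with $\sigma\geq\rho+2$. For all $N$ we have $m^{N+1}\prec\log m_\rho$, hence $m^Nm'\prec m_\rho^\dagger$. So $m'/\fv$ and $m'/a$ are $\prec m^{-N}$ for all $N$. By \eqref{eq:small} the same is true of all their $\partial_a$-derivatives. Since $\partial_a=(m'/a)\delta_m$, it follows from \eqref{eq:lam} that all $\partial_a$-derivatives of $(\lambda-\lambda_m)/m'$ are $O(m^\infty)$. By the product rule, all $\partial_a$-derivatives of
$$\frac{\lambda-\lambda_m}{\fv}\ =\ \frac{m'}{\fv}\cdot\frac{\lambda-\lambda_m}{m'}$$
are $\preceq1$. Thus $M\langle\lambda\rangle\subseteq\Cc^r$ is a proper Hardy field extension of $M$, a contradiction.
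\end{proof}

\section{Adjoining a Germ together with its Inverse}\label{sec:adjoin}

\noindent
Here we prove Theorem~C. The first two lemmas describe very fast and very slow germs. Both rest on standard computations; compare \cite[Section~1]{ADHomega} and \cite[13.6]{ADH}. Call a germ $y$ tending to $+\infty$ \emph{remote} over a Hardy field $H$ if $\log_ky\geq h$ for all $k$ and all $h\in H$.

\begin{lemma}\label{lem:fast}
Let $H$ be a Hardy field containing $x$, and let $y$ be hardian and remote over $H$. Then $y$ is $H$-hardian, and for each $f\in H\langle y\rangle^\times$ there is an $N$ with $y^{-N}\prec f\prec y^N$.
\end{lemma}

\begin{proof}
Let $u$ be hardian and remote over $H$, and work in a maximal Hardy field containing $u$. From $\sqrt{\log u}\succ x$ we get $u^\dagger\succ\sqrt{\log u}$, so $u^\dagger$ is remote over $H$. From $(u^{-1/N})'\prec1$ we get $(u^\dagger)^N\prec u$ for all $N\geq1$.

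Hence the germs $y_0:=y$ and $y_{k+1}:=y_k^\dagger$ are remote over $H$, and $y_{k+1}^N\prec y_k$ for all $N$. So a nonzero polynomial over $H$, evaluated at $y_0,y_1,\dots$, is asymptotic to its lexicographically largest term. Since $y_k'=y_ky_{k+1}$, the ring $H[y_0,y_1,\dots]$ is closed under differentiation. Both claims follow.
\end{proof}

\begin{lemma}\label{lem:slow}
Let $H$ be an $H$-closed Hardy field with constant field $C$. Let $\ell$ be an $H$-hardian germ with $\R<\ell<H^{>\R}$, and let $f\in H\langle\ell'\rangle^\times$. Then either $f\sim c$ for some $c\in C$, or $f\succ\ell^N$ for all $N$, or $f\prec\ell^{-N}$ for all $N$.
\end{lemma}

\begin{proof}
Put $\gamma:=\ell'$ and $\lambda:=-\gamma^\dagger$. For $m\in H^{>\R}$ we have $m\prec m'/\gamma\prec m^2$, so $\lambda-\lambda_m\asymp m^\dagger\succ\gamma$. Thus $\lambda$ is a pseudolimit of $(\lambda_{m_\rho})$, for any log-sequence $(m_\rho)$ in $H$. As this pc-sequence is divergent, $b-\lambda\succ\gamma$ for all $b\in H$.

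Let $u=h\gamma^n$ with $h\in H^\times$ and $n\in\Z$, where $n\neq0$ or $h\not\asymp1$. Then $u^\dagger=h^\dagger-n\lambda\succ\gamma$, so $\log|u|\succ\ell$. Hence $u\succ\ell^N$ for all $N$, or $u\prec\ell^{-N}$ for all $N$. By Fact~\ref{fact:pc}(i), each nonzero element of $H\langle\lambda\rangle$ is $\sim$ to an element of $H$. So the nonzero terms of a polynomial in $\gamma$ over $H\langle\lambda\rangle$ have distinct valuations. It follows that each nonzero element of $H\langle\gamma\rangle=H\langle\lambda\rangle(\gamma)$ is $\sim h\gamma^n$ for some $h\in H^\times$ and $n\in\Z$. Finally, if $h\asymp1$, then $h\sim c$ for some $c\in C$.
\end{proof}

\begin{prop}\label{prop:adjoin}
Let $H$ be a countable Hardy field and $\phi\in\Cc$. Then some Hardy field extension of $H$ contains both $y$ and $y^{\inv}$, for some $y\in\Cc^\uparrow$ with $y\geq\phi$.
\end{prop}

\begin{proof}
Take a maximal Hardy field $M\supseteq H$. Replacing $H$ by a countable elementary subfield of $M$ that contains $H(x)$ and is closed under $\log$, we arrange that $H$ is $H$-closed. Let $C$ be its constant field. Fact~\ref{fact:max}(iii) gives $\ell\in M$ with $\R<\ell<H^{>\R}$. Let $\beta\in\Cc^\uparrow$ be an upper bound of the countable field $H\langle\ell\rangle$. Choose a hardian germ $g$ above $\phi$ and above all $\exp_k\circ\beta$. Put
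$$\mu:=g^{\inv},\qquad z:=\mu\circ\ell,\qquad y:=z^{\inv}=\ell^{\inv}\circ g.$$
Since $\ell\leq x$, we have $y\geq g\geq\phi$.

The germ $g$ is remote over $\R(x)$, and $\R\langle\mu\rangle$ lies in the Hardy field $\R(x)\langle g\rangle\circ\mu$. By Lemma~\ref{lem:fast}, each nonzero $q\in\R\langle\mu\rangle$ therefore satisfies $x^{-N}\prec q\prec x^N$ for some $N$.

Let $P\in H\{Y\}$. By the chain rule,
$$P(z)\ =\ \sum_i f_i\cdot(q_i\circ\ell)\qquad\text{with }f_i\in H\langle\ell'\rangle,\ q_i\in C\{\mu\}.$$
By Lemma~\ref{lem:slow} the residue field of $H\langle\ell'\rangle$ is $C$, so the $C$-linear span of the $f_i$ has a basis whose elements have distinct valuations. Hence either $P(z)=0$, or we can arrange that $f_1\succ f_2\succ\cdots$ and that all $f_i$ and $q_i$ are nonzero. In the latter case each $f_1/f_i$ with $i>1$ dominates all powers of $\ell$, and so $P(z)\sim f_1\cdot(q_1\circ\ell)$. Thus $z$ is $H$-hardian, and each element of $H\langle z\rangle$ lies below an element of $H\langle\ell\rangle$.

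The germ $y=x\circ z^{\inv}$ lies in the Hardy field $H\langle z\rangle\circ z^{\inv}$, and $\log_ky\geq\beta$ for all $k$. So $y$ is hardian and remote over $H\langle z\rangle$. By Lemma~\ref{lem:fast} it is $H\langle z\rangle$-hardian.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{C}]
Failure under OCA is Corollary~\ref{cor:below}. Suppose $\fb=\aleph_1$, and let $(\phi_\rho)_{\rho<\omega_1}$ be an unbounded family in $\Cc$. Proposition~\ref{prop:adjoin} yields an increasing chain of countable Hardy fields $H_\rho$ such that $H_\rho$ contains a germ $y_\rho\geq\phi_\rho$ in $\Cc^\uparrow$ together with its inverse. Any maximal Hardy field containing their union is as required.
\end{proof}

\noindent
If $\fd=\aleph_1$, then we can take $(\phi_\rho)$ cofinal in $\Cc$. For the resulting field $M$, every germ tending to $+\infty$ lies between two elements of $M^{>\R}$. Under OCA no Hardy field has this property.

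\section{A Germ that Cannot be Avoided}\label{sec:nonanalytic}

\noindent
Write $e_n:=\exp_n(x)$, so $e_0=x$, and let $F:=\sum_n1/e_n$ on $[1,\infty)$. The appearance of non-analytic germs at this level is in keeping with \'Ecalle's theory of cohesive functions~\cite{Ec}.

\emph{In this section $M$ is a maximal or maximal smooth Hardy field such that $M\circ\exp\subseteq M$.} This holds if $M$ is closed under composition. It also holds if $M$ is closed under inversion, because $f\circ\exp=(\log f^{\inv})^{\inv}$ for $f\in M^{>\R}$, and every element of $M$ is a difference of two such $f$. So Theorem~D follows from Propositions~\ref{prop:Fin} and~\ref{prop:Fnonan} below.

For $h\in M$ with $h\preceq1/x$ we put $Sh:=\sum_nh\circ e_n$. Thus $F=S(1/x)$.

\begin{lemma}\label{lem:S}
The function $F$ is smooth. If $h\in M$ and $0\neq h\preceq1/x$, then $Sh=h(1+\varepsilon)$, where $\varepsilon\in\Cc^{<\infty}$ and $\varepsilon^{(k)}\prec x^{-N}$ for all $k$ and $N$.
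\end{lemma}

\begin{proof}
We first bound the derivatives of $e_n$ on $[1,\infty)$. Put $\pi_n:=e_n'=e_1\cdots e_n$. By induction, $\pi_0+\dots+\pi_{n-1}\leq\pi_n\leq e_n^2$. For $j\geq1$, the function $e_n^{(j)}$ is a polynomial in $e_1,\dots,e_n$ with nonnegative coefficients and degree $\leq j$ in each variable. Since $e_i^\dagger=\pi_{i-1}$, we get $e_n^{(j+1)}\leq j\pi_ne_n^{(j)}$. Hence $0\leq e_n^{(j)}\leq j!\,e_n^{2j}$ for $j\geq1$.

Put $\tilde h:=h\circ\exp\in M$, so $Sh-h=\sum_n\tilde h\circ e_n$. By the chain rule there are constants $C_k$, independent of $n$, such that
$$|(\tilde h\circ e_n)^{(k)}|\ \leq\ C_k\,e_n^{2k}\max_{j\leq k}|\tilde h^{(j)}\circ e_n|$$
on any half-line in $[1,\infty)$ where $\tilde h$ is of class $\Cc^k$. For $h=1/x$ this shows that $F$ is smooth. In general, iterating \eqref{eq:small} gives $\tilde h^{(j)}\prec|\tilde h|^{1/2}$ for all $j$. Also $\tilde h\preceq\ex^{-x}$, and $|\tilde h|$ is eventually decreasing. So on a half-line independent of $n$, the right-hand side above is at most $|\tilde h|^{1/4}/e_n$. Hence $Sh\in\Cc^{<\infty}$ and $(Sh-h)^{(k)}\preceq|\tilde h|^{1/4}$ for all $k$.

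Put $v:=-\log|h|$. The germ $v/\sqrt{\log x}\in M$ tends to $+\infty$, so it is eventually increasing. Therefore $v\circ\exp\succ v$, that is, $\tilde h\prec|h|^N$ for all $N$. Since $(1/h)^{(j)}\preceq|h|^{-j-1}$, the claim about $\varepsilon=(Sh-h)/h$ follows from the product rule.
\end{proof}

\begin{prop}\label{prop:Fin}
The germ of $F$ lies in $M$.
\end{prop}

\begin{proof}
Suppose not. For $g\preceq1/x$ in $M$ put $h_g:=1/x-g+g\circ\exp\in M$. Telescoping gives $F-g=Sh_g$. So $h_g\neq0$, and $F-g\sim h_g$ by Lemma~\ref{lem:S}. Consequently $h_{g+h_g}\prec h_g$. We can therefore choose a well-indexed sequence $(g_\rho)$ of such elements $g$, without last term, for which the valuations of $h_\rho:=h_{g_\rho}$ are strictly increasing and cofinal among those of all $h_g$.

For $\rho<\sigma$ we have $g_\sigma-g_\rho\sim h_\rho$, so $(g_\rho)$ is a pc-sequence. A pseudolimit $g\in M$ would satisfy $g\preceq1/x$ and $h_g\sim F-g\prec h_\rho$ for all $\rho$, which is impossible. So the sequence is divergent.

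Let $a$ and $\fv$ be as in Lemma~\ref{lem:crit}. For large $\rho$ we have $(F-g_\rho)/\fv=(h_\rho/\fv)(1+\varepsilon)$, with $h_\rho/\fv\preceq1$ and $\varepsilon$ as in Lemma~\ref{lem:S}. Since $1/a$ and its derivatives are $\prec x^2$, all $\partial_a$-derivatives of $\varepsilon$ are $\prec1$. By Lemma~\ref{lem:crit}, the smooth germ $F$ is $M$-hardian. This contradicts the maximality of $M$.
\end{proof}

\begin{prop}\label{prop:Fnonan}
The function $F$ is not analytic at any point $t_0\geq30$.
\end{prop}

\begin{proof}
Suppose $F$ extends holomorphically to a neighborhood of $t_0$. Put $t_n:=e_n(t_0)$, and let $w$ range over the complex disc $|w|\leq20$. For $t\geq30$ we have $|\log(t+w)-\log t|\leq|w|/10$. So for $k\leq n$ the function $z_{n,k}(w):=\log_{n-k}(t_n+w)$ is holomorphic on this disc, with $|z_{n,k}-t_k|\leq20\cdot10^{k-n}$. Hence for large $n$ the functions
$$G_n\ :=\ F\circ z_{n,0}-\sum_{k\leq n}1/z_{n,k}$$
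are holomorphic on the disc and bounded independently of $n$. Put
$$D_n(w)\ :=\ G_n(w)-\ex^{-t_n-w}-\exp(-\ex^{t_n+w}).$$
On the disc we have $\log|D_n|\leq C\ex^{t_n}$, with $C$ independent of $n$. For real $w$,
$$0\ <\ D_n(w)\ =\ \sum_{k\geq3}1/e_k(t_n+w)\ \leq\ 2/e_3(t_n-20).$$
Apply the two-constants theorem to the upper half disc. It gives a real $c\in(0,1)$, independent of $n$, such that at the point $w_0:=\pi\sqrt{-1}$,
$$\log|D_n(w_0)|\ \leq\ c\big(\log2-e_2(t_n-20)\big)+C\ex^{t_n}.$$
So $D_n(w_0)\to0$ as $n\to\infty$. But $D_n(w_0)=G_n(w_0)+\ex^{-t_n}-\exp(\ex^{t_n})$ is unbounded, a contradiction.
\end{proof}

\noindent
We end with the problem that remains.

\begin{question}
Does CH imply that some maximal Hardy field is closed under composition?
\end{question}

\noindent
By Theorem~A, a positive answer would make the existence of such a field independent of ZFC. By Theorem~D, a construction could not stay within the analytic germs.

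\end{document}
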